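# Normalizing LTL Without an Exponential Blow-Up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every formula of linear temporal logic (LTL) is equivalent to one in $\Delta_2$, the class in which least and greatest fixed points alternate at most once. The best known normalization procedures make formulas exponentially longer, and Sickert and Esparza conjectured that this is optimal. We refute the conjecture. A formula of length $n$ has an equivalent $\Delta_2$ formula of length $n^{O(\log n)}$, with $O(n^7)$ distinct subformulas, which can be computed as a directed acyclic graph in polynomial time. The construction waits for a finite time and then commits to a safety formula, guided by a single polynomially bounded counter. In contrast, we prove that an exponential blow-up is necessary when the input itself may share subformulas. As consequences, every LTL formula has a deterministic parity automaton with $O(n^3)$ priorities, and the least number of priorities can be computed in polynomial space.

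## 1 Introduction

The until operator of LTL is a least fixed point, and its weak variant is a greatest fixed point. Formulas may nest the two arbitrarily. Yet a classical theorem of Chang, Manna and Pnueli [6], building on Lichtenstein, Pnueli and Zuck [16], shows that one alternation suffices. This normal form underlies the syntactic safety–progress hierarchy and gives a simple route from LTL to deterministic automata.

The price of normalization has been less clear. The original procedure has a non-elementary worst-case bound. Sickert and Esparza [19] reduced the bound to $2^{O(n)}$ and conjectured that their procedure is asymptotically optimal. To our knowledge this is still the best bound; see also [11]. The exponential has a natural source: the procedure guesses which subformulas hold infinitely often, and writes one disjunct for each guess.

Our construction resembles a discipline that Correnson, Kuhn and Finkbeiner [7] use for fair simulation. They replace unrestricted nestings of fixed points by two controlled phases. An inductive phase *waits*, disregarding finitely many events, after which the proof *commits* to a coinductive invariant. In LTL, committing means asserting a safety formula. Such an assertion must never be wrong, but it may be unavailable on a finite prefix.

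The difficulty is that one can commit to "this event happens only finitely often", but not to its negation. We overcome this by counting. If exactly $k$ events are known to stop, then committing to $k$ of them also shows that the others recur. Nested operators require a weighted count, and a balancing argument keeps the weights polynomial. We obtain the following results.

1. **Normalization is subexponential** (Theorem 4.5). A formula of length $n$ has a $\Delta_2$ equivalent of length $n^{O(\log n)}$ with $O(n^7)$ distinct subformulas.
2. **Sharing in the input is what makes it exponential** (Corollary 3.9 and Theorem 3.10). If input and output are both measured by their number of distinct subformulas, the worst-case cost is $2^{\Theta(n)}$.
3. **LTL has polynomial parity index** (Theorems 5.1 and 5.2). A formula with $t\ge1$ temporal operators other than $\mathsf X$ has a deterministic parity automaton with at most $4t^3$ priorities. Deciding whether a given interval of priorities suffices is PSPACE-complete.

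## 2 Preliminaries

We first fix the logic, the two measures of a formula, and the facts about automata that we use.

### 2.1 Linear Temporal Logic

Formulas are interpreted at the positions of infinite words over $2^{AP}$, with $AP$ finite. Input formulas follow the grammar

$$\varphi ::= \mathsf{tt}\mid a\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\varphi\,\mathsf W\,\varphi .$$

The formula $\alpha\,\mathsf U\,\beta$ holds at $i$ if $\beta$ holds at some $j\ge i$ and $\alpha$ holds on $[i,j)$. The formula $\alpha\,\mathsf W\,\beta$ also holds if $\alpha$ holds at all positions from $i$ on. The operators $\mathsf{ff}$ and $\vee$ are defined as usual, and

$$\mathsf F\alpha=\mathsf{tt}\,\mathsf U\,\alpha,\qquad \mathsf G\alpha=\alpha\,\mathsf W\,\mathsf{ff},\qquad \alpha\,\mathsf R\,\beta=\neg(\neg\alpha\,\mathsf U\,\neg\beta),\qquad \alpha\,\mathsf M\,\beta=\neg(\neg\alpha\,\mathsf W\,\neg\beta).$$

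None of these definitions duplicates an argument, so admitting them in the input changes lengths by a constant factor.

The *length* $|\varphi|$ is the number of vertices in the syntax tree. The *size* $\|\varphi\|$ is the number of distinct subformulas. A *node* is an occurrence of $\mathsf U$ or $\mathsf W$. *Almost everywhere* means at all but finitely many positions.

### 2.2 The Syntactic Hierarchy

Output formulas are in negation normal form, with $\mathsf{ff},\vee,\mathsf R,\mathsf M$ as primitives. The class $\Sigma_0=\Pi_0$ consists of the positive Boolean combinations of literals and constants. Further:

- $\Sigma_{i+1}$ is the closure of $\Pi_i$ under $\wedge,\vee,\mathsf X,\mathsf U,\mathsf M$.
- $\Pi_{i+1}$ is the closure of $\Sigma_i$ under $\wedge,\vee,\mathsf X,\mathsf W,\mathsf R$.
- $\Delta_2$ is the closure of $\Sigma_2\cup\Pi_2$ under $\wedge,\vee$.

The formulas of $\Pi_1$ are the *safety formulas*. We write $\overline\theta$ for the negation normal form of $\neg\theta$. This operation exchanges $\Sigma_i$ and $\Pi_i$ and changes length and size by at most a constant factor.

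### 2.3 Deterministic AutomataA deterministic parity automaton is complete and has priorities on its transitions. It accepts when the largest priority seen infinitely often is even. Büchi automata use priorities $\{1,2\}$. Co-Büchi automata use $\{0,1\}$, and we call their transitions of priority 1 *rejecting*.

A *loop* is a nonempty closed path, and it is accepting if its largest priority is even. Loops at a common state are *nested* if their sets of transitions form an increasing sequence.

**Fact 2.1** ([5, 6, 19]). *Every $\Sigma_2$ formula defines the language of a deterministic co-Büchi automaton.*

**Fact 2.2** ([17, 24]). *Let $D$ be a deterministic parity automaton. Its language is recognized by a deterministic parity automaton with priorities in $\{c,\dots,c+m-1\}$ if and only if no reachable state of $D$ has nested loops $\ell_1,\dots,\ell_m$ such that $\ell_j$ is accepting exactly when $c+j$ is even.*

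The following standard observation produces nested loops.

**Lemma 2.3.** *Let $D$ be a complete deterministic automaton, $u$ a word, and $e_1,\dots,e_m$ nonempty words. There are $z\in u\{e_1,\dots,e_m\}^*$ and words $f_1,\dots,f_m$ labeling nested loops at the state reached by $z$, such that $f_j$ is a product of blocks $e_1,\dots,e_j$ that uses $e_j$.*

*Proof.* View the blocks as edge labels on the states of $D$. Choose a bottom strongly connected component for $e_1,\dots,e_m$ that is reachable after $u$. Inside it choose a bottom component for $e_1,\dots,e_{m-1}$, and so on. Let $z$ lead to a state $q$ of the last component. For each $j$, we can read $e_j$ from $q$ and return to $q$ using blocks $e_1,\dots,e_j$. Let $f_j$ be the concatenation of the first $j$ of these loops. ∎

## 3 Waiting and Committing

### 3.1 Commitments

We begin by making precise what it means for a safety formula to become available after a finite wait.

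**Definition 3.1 (Commitment).** A formula $\theta\in\Pi_1$ is a *commitment to $\chi$ on the word $w$*, written $\theta\trianglelefteq_w\chi$, if $\theta$ implies $\chi$ at every position of $w$, and $\chi$ implies $\theta$ almost everywhere on $w$.

For a statement $P$, let $[P]$ be its truth value, read as $\mathsf{tt}/\mathsf{ff}$ or as $1/0$. Thus $\theta\trianglelefteq_w[P]$ says that $\theta$ holds almost everywhere if $P$ is true, and nowhere if $P$ is false.

**Lemma 3.2.** *Let $\theta\trianglelefteq_w\chi$ and $\theta'\trianglelefteq_w\chi'$. Then $\theta\circ\theta'\trianglelefteq_w\chi\circ\chi'$ for $\circ\in\{\wedge,\vee,\mathsf W,\mathsf R\}$. Moreover, $\mathsf X\theta\trianglelefteq_w\mathsf X\chi$ and $\mathsf G\theta\trianglelefteq_w[w\models\mathsf{FG}\chi]$.*

*Proof.* The operators are monotone, so they preserve implication at all positions. They inspect only the present and the future, so they preserve agreement almost everywhere. For the last claim, if $\mathsf G\theta$ holds somewhere then $w\models\mathsf{FG}\chi$. Conversely, if $\chi$ holds almost everywhere, so do $\theta$ and $\mathsf G\theta$. ∎

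The operator $\mathsf U$ is missing from this lemma. To handle it we need one bit of information about the word.

**Definition 3.3 (Flag).** Let $v$ be a node with subformula $\alpha\,\mathsf U\,\beta$ or $\alpha\,\mathsf W\,\beta$. Its *stall formula* is $\sigma_v=\alpha\wedge\neg\beta$. Its *flag* $g_v(w)$ is the statement $w\models\mathsf{FG}\sigma_v$.

The two kinds of until differ exactly at the positions satisfying $\mathsf G\sigma_v$. Hence:

- If the flag is false, $\alpha\,\mathsf U\,\beta$ and $\alpha\,\mathsf W\,\beta$ agree at every position.
- If the flag is true, then almost everywhere $\alpha\,\mathsf U\,\beta$ is false and $\alpha\,\mathsf W\,\beta$ is true.

Suppose we have a safety formula $\gamma_v$ for each node $v$ of $\chi$. Define safety formulas $\chi^+$ and $\chi^-$ by

$$\mathsf{tt}^+=\mathsf{tt},\quad \mathsf{tt}^-=\mathsf{ff},\quad a^+=a,\quad a^-=\neg a,\quad(\neg\alpha)^\pm=\alpha^\mp,\quad(\mathsf X\alpha)^\pm=\mathsf X\alpha^\pm,$$

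$$(\alpha\wedge\beta)^+=\alpha^+\wedge\beta^+,\qquad(\alpha\wedge\beta)^-=\alpha^-\vee\beta^-,$$

and, at a node $v$, by

$$\begin{aligned}
(\alpha\,\mathsf U\,\beta)^+&=\gamma_v\wedge(\alpha^+\,\mathsf W\,\beta^+), &(\alpha\,\mathsf U\,\beta)^-&=\alpha^-\,\mathsf R\,\beta^-,\\
(\alpha\,\mathsf W\,\beta)^+&=\alpha^+\,\mathsf W\,\beta^+, &(\alpha\,\mathsf W\,\beta)^-&=\gamma_v\wedge(\alpha^-\,\mathsf R\,\beta^-).
\end{aligned}$$

**Lemma 3.4 (Committing).** *If $\gamma_v\trianglelefteq_w[\neg g_v(w)]$ for every node $v$ of $\chi$, then $\chi^+\trianglelefteq_w\chi$ and $\chi^-\trianglelefteq_w\neg\chi$.*

*Proof.* We use induction on $\chi$. Lemma 3.2 covers all clauses that do not mention $\gamma_v$.

For the other two, suppose first that the flag is false. Then $\gamma_v$ holds almost everywhere and the two untils agree, so Lemma 3.2 applies again. Suppose next that the flag is true. Then $\gamma_v$ holds nowhere, and the two targets $\alpha\,\mathsf U\,\beta$ and $\neg(\alpha\,\mathsf W\,\beta)$ are false almost everywhere. ∎

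A commitment may fail on a finite prefix. We repair this by waiting. Define $\langle\chi\rangle^+,\langle\chi\rangle^-\in\Sigma_2$ by the same recursion as above for constants, propositions, $\neg$, $\wedge$ and $\mathsf X$, and by

$$\begin{aligned}
\langle\alpha\,\mathsf U\,\beta\rangle^+&=\langle\alpha\rangle^+\,\mathsf U\,\langle\beta\rangle^+, &\langle\alpha\,\mathsf U\,\beta\rangle^-&=(\langle\alpha\rangle^-\vee\mathsf G\beta^-)\,\mathsf M\,\langle\beta\rangle^-,\\
\langle\alpha\,\mathsf W\,\beta\rangle^+&=\langle\alpha\rangle^+\,\mathsf U\,(\langle\beta\rangle^+\vee\mathsf G\alpha^+), &\langle\alpha\,\mathsf W\,\beta\rangle^-&=\langle\alpha\rangle^-\,\mathsf M\,\langle\beta\rangle^-.
\end{aligned}$$

**Lemma 3.5 (Waiting).** *Under the hypothesis of Lemma 3.4, $\langle\chi\rangle^+$ agrees with $\chi$, and $\langle\chi\rangle^-$ with $\neg\chi$, at every position of $w$.*

*Proof.* By induction, only the two clauses containing $\mathsf G$ need an argument.

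Since $\mathsf G\alpha^+$ implies $\mathsf G\alpha$, the formula $\langle\alpha\,\mathsf W\,\beta\rangle^+$ implies $\alpha\,\mathsf W\,\beta$. Conversely, let $\alpha\,\mathsf W\,\beta$ hold at $i$. If $\alpha\,\mathsf U\,\beta$ holds there, we are done. Otherwise $\alpha$ holds from $i$ on. By Lemma 3.4, $\mathsf G\alpha^+$ then holds at some $j\ge i$, and we wait until $j$.

The formula $\langle\alpha\,\mathsf U\,\beta\rangle^-$ holds at $i$ exactly when, for some $j\ge i$, $\beta$ fails on $[i,j]$ and $\neg\alpha\vee\mathsf G\beta^-$ holds at $j$. This implies that $\alpha\,\mathsf U\,\beta$ fails at $i$. Conversely, suppose $\alpha\,\mathsf U\,\beta$ fails at $i$. Either there is such a $j$ where $\alpha$ fails, or $\beta$ fails from $i$ on. In the latter case $\mathsf G\beta^-$ eventually holds. ∎

Both translations create $O(\|\chi\|)$ new subformulas. If all $\gamma_v$ have length at most $L$, their outputs have length $O(|\chi|^2L)$.

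### 3.2 Counters

It remains to obtain the formulas $\gamma_v$. We let them depend on one integer.

**Definition 3.6 (Counter).** A *counter of height $N$* is a function $r$ from words to $\{0,\dots,N\}$, together with safety formulas $C_0,\dots,C_N$ such that

$$C_k\trianglelefteq_w[r(w)\ge k]\qquad\text{for all }w\text{ and }k.$$

We put $C_{N+1}=\mathsf{ff}$. The counter *decides* a property $P$ of words if we are given safety formulas $P_k^+,P_k^-$, for $0\le k\le N$, such that

$$P^+_{r(w)}\trianglelefteq_w[P(w)]\quad\text{and}\quad P^-_{r(w)}\trianglelefteq_w[\neg P(w)]\qquad\text{for all }w.$$

Nothing is required of $P_k^\pm$ on words with $r(w)\ne k$. Decided properties are closed under Boolean operations: negation exchanges the two formulas, and $P\wedge Q$ uses $P_k^+\wedge Q_k^+$ and $P_k^-\vee Q_k^-$. The *trivial counter* has height 0 and $C_0=\mathsf{tt}$.

Suppose a counter decides all flags of $\chi$. We write $\chi_k^\pm$ and $\langle\chi\rangle_k^\pm$ for the translations above with $\gamma_v=(g_v)^-_k$.

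**Theorem 3.7 (Soundness).** *If a counter of height $N$ decides all flags of $\varphi$, then*

$$\varphi\ \equiv\ \bigvee_{k=0}^N\Big(\mathsf FC_k\ \wedge\ \langle\varphi\rangle^+_k\ \wedge\ \mathsf G\,\overline{C_{k+1}}\Big),\tag{1}$$

*and the right-hand side belongs to $\Delta_2$.*

*Proof.* A word $w$ satisfies $\mathsf FC_k$ exactly when $r(w)\ge k$. Thus only the disjunct with $k=r(w)$ can hold. By Lemma 3.5, it holds exactly when $w\models\varphi$. In each disjunct, the first two conjuncts are in $\Sigma_2$ and the third is in $\Pi_2$. ∎

A counter can absorb a new property even if only its positive side has a commitment.

**Lemma 3.8 (Query).** *Let $r$ be a counter of height $N$ and $x$ a property of words. Suppose that safety formulas $E_0,\dots,E_N$ satisfy $E_{r(w)}\trianglelefteq_w[x(w)]$ for all $w$. Then $\hat r=2r+[x]$ is a counter of height $2N+1$. It decides $x$ and everything that $r$ decides.*

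*Proof.* Put

$$\hat C_{2k}=C_k,\qquad \hat C_{2k+1}=C_{k+1}\vee(C_k\wedge E_k).$$

The even case holds because $\hat r\ge2k$ is equivalent to $r\ge k$. For the odd case there are three possibilities.

- If $r(w)>k$, then $C_{k+1}$ holds almost everywhere.
- If $r(w)<k$, both disjuncts hold nowhere.
- If $r(w)=k$, the first disjunct holds nowhere and the second is a commitment to $[x(w)]$.

Each matches the truth value of $\hat r(w)\ge2k+1$. Finally, $\hat r$ determines $r$ and $[x]$. So the old deciding formulas can be reused, and $x$ is decided by constants. ∎

In particular, suppose that $r$ decides all flags of $\alpha$ and $\beta$. By Lemmas 3.2 and 3.4, the flag of $\alpha\,\mathsf U\,\beta$ or $\alpha\,\mathsf W\,\beta$ can be added using

$$E_k=\mathsf G(\alpha_k^+\wedge\beta_k^-).\tag{2}$$

**Corollary 3.9.** *Every formula $\varphi$ has a $\Delta_2$ equivalent of size $2^{O(\|\varphi\|)}$.*

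*Proof.* Start from the trivial counter. Add the flags of the distinct until subformulas from the inside out, using (2). Each step doubles the number of counter values and creates $O(\|\varphi\|)$ subformulas per value. Apply Theorem 3.7. ∎

### 3.3 Limitations in the Presence of Sharing

Corollary 3.9 only recovers the known exponential bound. In terms of the size of the input, it cannot be improved.

**Theorem 3.10.** *There are formulas $\varphi_m$ of size $O(m)$ such that every equivalent $\Delta_2$ formula has size at least $2^m-1$.*

*Proof.* Read a letter over $a_1,\dots,a_m$ as a binary number, with $a_1$ most significant. Define

$$\eta_0=\mathsf{tt},\qquad\eta_j=\eta_{j-1}\wedge\big(a_j\leftrightarrow\mathsf{GF}(\eta_{j-1}\wedge a_j)\big),\qquad\varphi_m=\mathsf{GF}(\eta_{m-1}\wedge a_m).$$

Consider the largest letter that occurs infinitely often. By induction, $\eta_j$ holds exactly at the positions whose letter shares its first $j$ bits. Thus $\varphi_m$ says that this largest letter is odd.

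Suppose $\varphi_m$ is equivalent to a Boolean combination of $d$ formulas in $\Sigma_2\cup\Pi_2$. By Fact 2.1, its language is a Boolean combination of the languages of $d$ deterministic co-Büchi automata. Apply Lemma 2.3 to their product, with the $2^m$ letters in increasing order as blocks.

Along the resulting words $zf_1^\omega,zf_2^\omega,\dots$, the truth value of $\varphi_m$ changes $2^m-1$ times. Since the loops are nested, each co-Büchi automaton changes its answer at most once. Therefore $d\ge2^m-1$. ∎

These formulas have exponential length, since $\eta_j$ contains several copies of $\eta_{j-1}$. One copy passes on its value at the current position, while another is inspected in the limit. We show next that a single occurrence cannot serve both purposes.

## 4 Small Counters

### 4.1 Adding Counters

Counters that have been built separately can be added, without recording their individual values.

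**Lemma 4.1 (Sum).** *If $r'$ and $r''$ are counters of heights $N'$ and $N''$, then $r=r'+r''$ is a counter of height $N'+N''$. It decides everything that either summand decides.*

*Proof.* With $0\le i\le N'$ and $0\le j\le N''$, put

$$C_k=\bigvee_{i+j=k}(C'_i\wedge C''_j).$$

If $C_k$ holds somewhere, then $r(w)\ge k$. If $r(w)\ge k$, some split has $i\le r'(w)$ and $j\le r''(w)$. The corresponding disjunct holds almost everywhere.

If $r'$ decides $P$ through formulas $P_i'^\pm$, put

$$P_k^\pm=\bigvee_{i+j=k}(C'_i\wedge C''_j\wedge P_i'^\pm).$$

Let $r(w)=k$. Every split other than $(r'(w),r''(w))$ overestimates one summand, so its disjunct holds nowhere. The remaining disjunct is the required commitment. The case of $r''$ is symmetric. ∎

**Example 4.2.** Consider $\mathsf{GF}\bigwedge_{i=1}^m(a_i\vee\mathsf{FG}b_i)$. There are $2^m$ possibilities for the set of indices satisfying $\mathsf{FG}b_i$, but it suffices to know their number $k$. A commitment to $\mathsf{FG}b_i$ is $\mathsf Gb_i$. A commitment to its negation says that $k$ of the formulas $\mathsf Gb_j$ with $j\ne i$ hold. Both are safety formulas.

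### 4.2 One Query per Context

Sums deal with wide formulas. For deep ones, we show that all nodes above a subformula occurrence together need only one query about it.

A *context* $K$ is a formula with exactly one occurrence of a hole. Its *path nodes* $v_1,\dots,v_m$ are the nodes whose scope contains the hole, listed from the inside out. For a formula $\eta$, write $\sigma_j[\eta]$ and $g_j[\eta]$ for the stall formula and the flag of $v_j$ in $K[\eta]$. The flags of the other nodes of $K$ do not depend on $\eta$.

Fix a word $w$. Its *critical index* is the least $j$ for which $g_j[\mathsf{ff}]$ or $g_j[\mathsf{tt}]$ is true, if there is one.

**Lemma 4.3 (Substitution).** *For every formula $\psi$, the following statements hold on $w$.*

1. *For each $j$, the flag $g_j[\psi]$ equals $g_j[\mathsf{ff}]$ or $g_j[\mathsf{tt}]$. In particular, it is false below the critical index, and false for all $j$ if there is no critical index.*
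2. *Let $j$ be the critical index, and let $b\in\{\mathsf{ff},\mathsf{tt}\}$ satisfy $g_j[b]=g_j[\psi]$. Then $g_i[\psi]=g_i[b]$ for every $i$.*

*Proof.* The hole occurs exactly once in $\mathsf{FG}\sigma_j$, and every operator is monotone or antitone in each argument. Hence the flag is monotone or antitone in the formula placed in the hole. Since $\mathsf{ff}$ implies $\psi$ and $\psi$ implies $\mathsf{tt}$, the first claim follows.

For the second, only $i>j$ remains to be considered. Let $\alpha$ and $\beta$ be the arguments of $v_j$. Its flag is true for one of the two constants. Thus, if the hole is in $\beta$, the hole-free formula $\alpha$ holds almost everywhere. If the hole is in $\alpha$, the hole-free formula $\beta$ fails almost everywhere.

It follows that, for *every* $\eta$, the subformula at $v_j$ in $K[\eta]$ is eventually constant. Its eventual value is as follows.

| Operator | Hole in $\beta$ | Hole in $\alpha$ |
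|---|---|---|
| $\mathsf U$ | $\neg g_j[\eta]$ | false |
| $\mathsf W$ | true | $g_j[\eta]$ |

Indeed, in the first column the subformula agrees almost everywhere with $\mathsf F\beta$ or $\mathsf{tt}$, and the flag is $\mathsf{FG}\neg\beta$. In the second it agrees almost everywhere with $\mathsf{ff}$ or $\mathsf G\alpha$, and the flag is $\mathsf{FG}\alpha$.

In all four cases the eventual value depends on $\eta$ only through $g_j[\eta]$. So the subformulas at $v_j$ in $K[\psi]$ and $K[b]$ agree almost everywhere. Future operators preserve such agreement. Hence $\sigma_i[\psi]$ and $\sigma_i[b]$ agree almost everywhere for all $i>j$, and their flags coincide. ∎

**Lemma 4.4 (Context).** *Suppose that counters of heights $N_\psi,N_0,N_1$ decide all flags of $\psi$, $K[\mathsf{ff}]$ and $K[\mathsf{tt}]$, respectively. Then a counter of height $2(N_\psi+N_0+N_1)+1$ decides all flags of $K[\psi]$.*

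*Proof.* Let $r$ be the sum of the three counters. Let $J_j$ be the property that the critical index is $j$. It is a Boolean combination of flags of $K[\mathsf{ff}]$ and $K[\mathsf{tt}]$, so $r$ decides it. Consider the properties

$$x=\bigvee_j\big(J_j\wedge g_j[\psi]\big),\qquad y=\bigvee_j\big(J_j\wedge g_j[\mathsf{ff}]\big).$$

The counter $r$ decides $y$. We will add $x$ by a query.

For each $k$, apply the translation preceding Lemma 3.4 to the subformulas of $K[\psi]$, with these choices:

- At path nodes, use $\gamma_v=\mathsf{tt}$.
- At all other nodes, use $\gamma_v=(g_v)_k^-$. These flags are decided by $r$, as they are flags of $\psi$ or of $K[\mathsf{ff}]$.

Let $\theta_{j,k}$ be the resulting formula $\sigma_j[\psi]^+$, and put

$$E_k=\bigvee_j\big((J_j)^+_k\wedge\mathsf G\theta_{j,k}\big).$$

Let $r(w)=k$. Every disjunct whose index is not critical holds nowhere. If there is no critical index, then $x(w)$ is false, as required.

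Suppose that $j$ is critical. The path nodes inside $\sigma_j[\psi]$ are $v_1,\dots,v_{j-1}$, and their flags are false by Lemma 4.3. Thus all choices of $\gamma_v$ inside $\sigma_j[\psi]$ satisfy the hypothesis of Lemma 3.4. That lemma and Lemma 3.2 show that $\mathsf G\theta_{j,k}$ is a commitment to the truth value of $g_j[\psi]$. In both cases, therefore, $E_k\trianglelefteq_w[x(w)]$.

Apply Lemma 3.8 to obtain a counter that also decides $x$. By Lemma 4.3, the flags of the nodes of $K$ in $K[\psi]$ are those in $K[\mathsf{ff}]$ when $x$ and $y$ agree. When they disagree, the flags are those in $K[\mathsf{tt}]$. Each flag is thus a Boolean combination of decided properties. ∎

### 4.3 The Balanced Construction

We can now split a formula in the middle, rather than at its root.

**Theorem 4.5 (Normalization).** *Let $\varphi$ have length $n$ and $t\ge1$ nodes. A counter of height at most $2t^3-1$ decides all its flags. The resulting $\Delta_2$ formula (1) has at most $2t^3$ disjuncts, size $O(t^7+nt^3)$, and length $n^{O(1+\log t)}$. Its directed acyclic graph can be computed in time polynomial in $n$.*

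A formula without nodes is already in $\Pi_1$ once negations are pushed inward.

*Proof.* **Construction.** We recurse on the number of nodes, using the trivial counter when there are none. Otherwise, choose a minimal subformula occurrence $\psi$ containing more than $t/2$ nodes, and write $\varphi=K[\psi]$.

By minimality, $\psi=\alpha\circ\beta$ with $\circ\in\{\wedge,\mathsf U,\mathsf W\}$. Let $t_1,t_2,t_3$ be the numbers of nodes of $\alpha,\beta,K$. Then

$$t_1,t_2,t_3\le t/2,\qquad t-1\le t_1+t_2+t_3\le t.$$

Recursively construct counters for $\alpha$, $\beta$, $K[\mathsf{ff}]$ and $K[\mathsf{tt}]$. These formulas have length at most $n$. Add the first two counters. If $\circ$ is temporal, add its flag using (2). We now decide all flags of $\psi$. If $K$ has any nodes, finish with Lemma 4.4.

**Height.** Put $H(0)=0$ and $H(t)=2t^3-1$ for $t\ge1$. For $t=1$, the construction makes one query and has height $1=H(1)$. For $t\ge2$, induction bounds the height by

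$$2\Big(2\big(H(t_1)+H(t_2)\big)+1+2H(t_3)\Big)+1=4\sum_iH(t_i)+3.$$

At least one $t_i$ is positive, and $\sum_i t_i^3\le(t/2)^2\sum_it_i\le t^3/4$. Hence $\sum_iH(t_i)\le t^3/2-1$, and the height is at most $2t^3-1$.

**Size.** Outside the recursive calls, we perform at most three sums and two queries. All heights are $O(t^3)$, and the sums carry $O(t)$ decided properties.

A sum creates $O(t^6)$ subformulas for the $C_k$, and as many for each decided property. For each counter value, the translations used in the queries create $O(n)$ subformulas. The Boolean combinations in Lemma 4.4 create $O(t^2)$ more per value.

Let $S(t,n)$ bound the total for formulas with at most $t$ nodes and length at most $n$. Then

$$S(t,n)\le4S(\lfloor t/2\rfloor,n)+O(t^7+nt^3),\qquad S(0,n)=O(1).$$

Since $4<2^3$, this gives $S(t,n)=O(t^7+nt^3)$. Forming (1) dualizes the $C_k$ and adds $O(nt^3)$ further subformulas. Every step is explicit, so the construction takes polynomial time.

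**Length.** Each sum, query, translation or Boolean combination above multiplies the maximal length of the formulas involved by at most $n^{O(1)}$. A recursion level composes a bounded number of these operations. There are at most $1+\log_2t$ levels, and forming (1) costs one more polynomial factor. ∎

The length is at most $2^{O(\log^2n)}$, which refutes the conjectured optimality of exponential normalization.

## 5 Consequences for Deterministic Automata

### 5.1 Polynomially Many Priorities

The values of a counter translate directly into priorities.

**Theorem 5.1.** *Every LTL formula with $t\ge1$ nodes is recognized by a deterministic parity automaton with priorities in $\{0,\dots,4t^3-1\}$.*

*Proof.* Take the counter of Theorem 4.5, of height $N$. For $0\le k\le N$, consider the $\Sigma_2$ formulas

$$A_{2k}=\mathsf FC_k,\qquad A_{2k+1}=\mathsf FC_{k+1}\vee\big(\mathsf FC_k\wedge\langle\varphi\rangle_k^+\big).$$

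A word $w$ with $r(w)=k$ satisfies $A_j$ for all $j\le2k$, and for no $j\ge2k+2$. It satisfies $A_{2k+1}$ exactly when $w\models\varphi$. Let $j_w$ be the least index with $w\not\models A_{j_w}$, or $2N+2$ if there is none. Then $w\models\varphi$ exactly when $j_w$ is even.

Run deterministic co-Büchi automata for $A_1,\dots,A_{2N+1}$ in parallel. Give a transition priority $2N+2-j$ if $j$ is the first component taking a rejecting transition, and priority 0 if there is none. The largest priority seen infinitely often is $2N+2-j_w$. Finally, $2N+2\le4t^3$. ∎

This bound costs no additional states. The priorities of any deterministic parity automaton can be reassigned optimally on the same transition structure [3]. Thus the usual doubly exponential automata for LTL can all be given $O(t^3)$ priorities.

### 5.2 Computing the Index

The polynomial bound also makes the obstructions of Fact 2.2 small enough to search for.

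**Theorem 5.2.** *Given an LTL formula $\varphi$ and an interval $I$ of priorities in binary, it is PSPACE-complete to decide whether a deterministic parity automaton with priorities in $I$ recognizes $\varphi$. The least number of priorities needed is computable in polynomial space.*

*Proof.* Write $I=\{c,\dots,c+m-1\}$. We may assume $t\ge1$, since $\varphi\equiv\mathsf{ff}\,\mathsf U\,\varphi$. If $m>4t^3$, the answer is positive by Theorem 5.1. So we may assume that $m$ is polynomial.

Call $(u,e_1,\dots,e_m)$ a *ladder* if the $e_j$ are nonempty words and, for every sequence $h_0,h_1,\dots$ in $\{1,\dots,m\}$,

$$ue_{h_0}e_{h_1}\cdots\models\varphi\quad\Longleftrightarrow\quad c+\limsup_i h_i\text{ is even}.$$

The nested loops of Fact 2.2 give a ladder. Conversely, a ladder gives such loops by Lemma 2.3. The answer is therefore negative exactly when a ladder exists.

**Types.** We use the standard tableau [23]. A *type* is a set of subformulas of $\varphi$, and $\tau(w)$ is the set of those true at the first position of $w$.

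For a letter $a$ and a type $p$, define $a\cdot p$ from the inside out. Evaluate propositions using $a$, and Boolean operators as usual. Include $\mathsf X\alpha$ when $\alpha\in p$. Include an until formula $\eta$ with arguments $\alpha,\beta$ when $\beta\in a\cdot p$, or when $\alpha\in a\cdot p$ and $\eta\in p$. Extend the action to words by $(ef)\cdot p=e\cdot(f\cdot p)$. Then $\tau(ew)=e\cdot\tau(w)$.

Each until formula $\eta$ has an *obligation*. For $\alpha\,\mathsf U\,\beta$, a type $p$ meets it if $\eta\notin p$ or $\beta\in p$. For $\alpha\,\mathsf W\,\beta$, it meets it if $\eta\in p$ or $\alpha\notin p$. By induction on subformulas, a sequence satisfying $p_i=w_i\cdot p_{i+1}$ is the sequence of true types of $w$ exactly when it meets every obligation infinitely often.

Say that $e$ is *fair at $p$* if $e\cdot p=p$ and every obligation is met during this computation.

**Certificates.** We claim that a ladder exists exactly when there are a word $u$, nonempty words $e_1,\dots,e_m$, and types $p_{j,l}$ for $1\le j\le l\le m$, such that:

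- (a) $e_h\cdot p_{j,l}=p_{j,\max(h,l)}$ for all $h,j,l$;
- (b) $e_j$ is fair at $p_{j,j}$ for all $j$;
- (c) $\varphi\in u\cdot p_{j,l}$ exactly when $c+j$ is even.

Assume these conditions, and consider a sequence of blocks whose indices have limit superior $j$. On a tail using only indices at most $j$, label every block boundary by $p_{j,j}$. By (a) and (b), this extends to the true type sequence of the tail. By (a), the whole sequence of blocks has type $p_{j,l}$ for some $l$. Condition (c) now shows that we have a ladder.

Conversely, take a ladder. Choose $k\ge1$ such that the $k$-th power of every transformation of the set of types is idempotent. Put

$$f_1=e_1^k,\qquad f_j=(f_{j-1}e_jf_{j-1})^k.$$

Each $f_j$ acts idempotently, and for $j>1$ it begins and ends with $f_{j-1}$. By induction, $f_hf_l$ acts as $f_{\max(h,l)}$.

Take $p_{j,l}=\tau(f_lf_j^\omega)$ and use the $f_j$ as the new blocks. Condition (a) follows from the identity just proved. Condition (b) holds because the true type sequence of $f_j^\omega$ is periodic. Condition (c) follows from the ladder property.

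**Algorithm.** Guess the $O(m^2)$ types. Then guess each word separately, from right to left. Store only the current images of these types and the obligations already met. This takes nondeterministic polynomial space, which suffices by Savitch's theorem. Testing the polynomially many relevant intervals computes the least number of priorities.

**Hardness.** Let $q$ be a fresh proposition. If $\varphi$ is unsatisfiable, then $\varphi\wedge\mathsf{FG}q$ has a deterministic Büchi automaton. Otherwise $\varphi$ has an ultimately periodic model. Restricting such an automaton to this model would give a deterministic Büchi automaton for $\mathsf{FG}q$, which is impossible by Fact 2.2. Since LTL satisfiability is PSPACE-complete [20], hardness holds already for $I=\{1,2\}$. ∎

## 6 Related Work

### 6.1 Normal Forms and Controlled Alternation

The closest work is that of Sickert and Esparza [19] and of Esparza, Rubio and Sickert [11]. It builds on the master theorem of Esparza, Křetínský and Sickert [10], which gives deterministic Rabin automata with exponentially many pairs. Two of our ingredients come from this line of work: weakening until operators using advice about the limit, and the form of the waiting clauses in Lemma 3.5. Their advice is a set of subformulas. Ours is a polynomially bounded integer, from which safety formulas recover the relevant set.

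We take from Correnson, Kuhn and Finkbeiner [7] the vocabulary of waiting and committing. Their double delay simulation places an inductive wait in front of a coinductive relation, and their repeated delay simulation permits further waits. Definition 3.1 isolates the corresponding property of temporal formulas. Our proofs do not depend on their theorems about simulation.

### 6.2 Counting and Balancing

Using an exact count to certify negative information goes back to Berkowitz's work on slice functions [1]. It also underlies the inductive counting of Immerman [13] and Szelepcsényi [22]. Gottlob [12] combines weighted counting with restructuring to evaluate trees of NP queries using logarithmically many oracle calls, and shows that acyclic graphs of queries have the power of general adaptive querying. The contrast between Theorems 4.5 and 3.10 is a temporal analogue. The formulas in Theorem 3.10 follow Krentel's maximum-assignment problem [14], and the lower bound uses Wagner's chains [24].

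Splitting a formula into $\psi$, $K[\mathsf{ff}]$ and $K[\mathsf{tt}]$ is the method of Spira [21]; see also Brent [2]. It does not apply to temporal formulas directly, because the value of $\psi$ varies with the position. Lemma 4.3 shows that it does apply to their flags.

### 6.3 The Parity Index

Kupferman and Vardi [15] placed the problem of deciding whether an LTL formula has a deterministic Büchi automaton between PSPACE and EXPSPACE. This is the case $I=\{1,2\}$ of Theorem 5.2. Searching for patterns in a backward deterministic automaton [4] is a technique that Preugschat and Wilke [18] use for fragments of LTL. For a fixed interval, our argument needs only that technique, and we make no priority claim for this special case. Theorem 5.1 is what permits an arbitrary interval.

Representations of languages by chains of co-Büchi automata, as in the proof of Theorem 5.1, are studied in [8, 9].

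## 7 Conclusion and Future Work

Reducing LTL to one alternation of fixed points does not require exponentially long formulas. A counter with cubically many values supplies enough information to wait and then commit to safety formulas. This gives normal forms of quasi-polynomial length and polynomial size, and polynomially many priorities for deterministic automata. Exponential cost is unavoidable when the input may share subformulas.

We have not determined whether polynomial *length* is always achievable. Our construction loses a polynomial factor at each of logarithmically many levels when shared subformulas are written out. Removing this loss, or proving a superpolynomial lower bound, remains open. We also do not know whether the cubic bound on the number of priorities is tight.
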